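\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Hypoellipticity of Vladimirov sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sum of Vladimirov derivatives along analytic flows on a compact manifold over a non-Archimedean local field of any characteristic. Under H\"ormander's bracket condition we show that it is globally hypoelliptic, characterize its gain of regularity, and obtain maximal $L^p$ and Schauder estimates and the order of growth of its eigenvalues. The case of compact nilpotent groups settles the hypoellipticity conjecture of Velasquez-Rodriguez.
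\end{abstract}

\tableofcontents

\section{Introduction and Results}

This paper establishes, over a non-Archimedean local field, an analogue of H\"ormander's theorem on sums of squares \cite{Ho67} and of the sharp forms given to it by Rothschild--Stein \cite{RS76} and Fefferman--Phong \cite{FP83}. The operator is a sum of fractional derivatives along flows. Its hypoellipticity was conjectured for compact nilpotent groups by Velasquez-Rodriguez \cite{VR1,VR2,VR3}. Our method is to lift the flows, at every scale, to one nilpotent group, in which every element is reached in a bounded number of steps. Over the reals, lifting to a nilpotent group goes back to \cite{RS76}, and Lebeau--Michel \cite{LM15} used it to estimate averages along flows uniformly in the scale.

\medskip
Let $K$ be a non-Archimedean local field of any characteristic, with ring of integers $\OO$, uniformizer $\varpi$ and residue field of cardinality $q$. We normalize $|\varpi|=q^{-1}$, and $dt$ is the Haar probability on $\OO$. Let $M$ be a compact $K$-analytic manifold of dimension $d\ge1$. We fix a probability $\mu$ of full support on $M$, and an ultrametric $\dist$ which in charts is locally Lipschitz equivalent to the maximum norm of $K^d$.

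Let $\varphi_1,\dots,\varphi_m$ be analytic actions $(t,x)\mapsto\varphi_j^t(x)$ of the additive group $\OO$ on $M$, and put $X_j=\partial_t\varphi_j^t|_{t=0}$. We always assume that these flows preserve $\mu$ and $\dist$. In characteristic zero, with the measure and distance given by disjoint charts, any analytic vector field has such a flow after multiplication by a power of $\varpi$. The H\"ormander condition of step $r$ is
\begin{equation}\tag{$H_r$}
\text{the brackets of length $\le r$ of $X_1,\dots,X_m$ span $T_xM$ for all $x\in M$.}
\end{equation}

Fix $\alpha>0$. On the space $\DD$ of locally constant complex functions on $M$, the directional Vladimirov derivatives and the Vladimirov sub-Laplacian are
\begin{equation}\label{defL}
D_jf(x)=\frac{q^\alpha-1}{1-q^{-\alpha-1}}\int_\OO\frac{f(x)-f(\varphi_j^t(x))}{|t|^{1+\alpha}}\,dt,
\qquad \LL=\sum_{j=1}^mD_j .
\end{equation}
For $n\ge0$, let $Q_n$ be the operator of averaging over the closed balls of radius $q^{-n}$. Put $Q_{-1}=0$, and let $\HH_n$ be the range of $Q_n-Q_{n-1}$. These spaces are finite dimensional and mutually orthogonal. One has $\DD=\bigoplus_n\HH_n$, and the space of distributions is $\DD'=\prod_n\HH_n$. The $D_j$ preserve each $\HH_n$, so they act on $\DD'$. The Sobolev spaces and the Schwartz space are defined, for $u=(u_n)\in\DD'$, by
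$$\|u\|_{H^s}^2=\sum_nq^{2sn}\|u_n\|_2^2,\qquad \mathcal S=\bigcap_sH^s .$$
The operator $\LL$ is called globally hypoelliptic if $u\in\DD'$ and $\LL u\in\mathcal S$ imply $u\in\mathcal S$.

For $k\ge0$, let $\Gamma_k$ be the closed subgroup of the compact group of isometries of $M$ generated by the $\varphi_j^t$ with $|t|\le q^{-k}$. Let $B_k(x)$ be the orbit of $x$ under $\Gamma_k$. These orbits replace the Carnot--Carath\'eodory balls. For a real number $\rho\ge1$ we consider the condition
\begin{equation}\tag{$B_\rho$}
\exists c_0\in(0,1],\quad\forall x\in M,\ \forall k\ge0,\qquad
\{y:\dist(x,y)\le c_0q^{-\rho k}\}\subset B_k(x).
\end{equation}

\begin{thm}\label{thm1}
Let $\rho\ge1$ be a real number and $r\ge1$ an integer.

i) Condition $(H_r)$ implies $(B_r)$. If $K$ has characteristic zero, $(B_\rho)$ implies $(H_{\lfloor\rho\rfloor})$.

ii) Condition $(B_\rho)$ holds if and only if there is $C$ such that
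\begin{equation}\label{subell}
\|f\|_{H^{\alpha/\rho}}\le C(\|\LL f\|_2+\|f\|_2),\qquad f\in\DD .
\end{equation}

iii) Assume $(B_\rho)$, and let $u\in\DD'$ and $s\in\mathbb R$. If $\LL u\in H^s$, then $u\in H^{s+\alpha/\rho}$. If $\LL u\in\DD$, then $u\in\DD$. In particular $\LL$ is globally hypoelliptic. Its kernel is the finite dimensional space of functions constant on the orbits of $\Gamma_0$, and it has a bounded inverse on the orthogonal complement of this space in $L^2$.
\end{thm}

In characteristic zero the best gain is therefore exactly $\alpha/r$, where $r$ is the least integer for which $(H_r)$ holds.

A compact $K$-analytic group $G$ fits in this setting, with its Haar measure, a bi-invariant distance and the flows $\varphi_j^t(x)=x\gamma_j(t)$, where the $\gamma_j:\OO\to G$ are analytic homomorphisms.

\begin{cor}\label{cor1}
i) If the $X_j=\gamma_j'(0)$ generate the Lie algebra of $G$, then $\LL$ is globally hypoelliptic. It is then invertible on functions of mean zero if and only if the $\gamma_j(\OO)$ generate $G$ topologically.

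ii) Let $G=\exp\g$, where $\g$ is a nilpotent Lie algebra over $\OO$, free of finite rank. Let $X_1,\dots,X_m$ span $\g/[\g,\g]$, and $\gamma_j(t)=\exp(tX_j)$. Then $\LL$ is globally hypoelliptic. If the class of $\g$ is smaller than the residue characteristic, $\LL$ is invertible on functions of mean zero.
\end{cor}

The first assertion of ii) is the conjecture stated in \cite{VR1}. The versions in \cite{VR2,VR3} also ask for invertibility. The restriction on the class under which we check this is the usual condition for the Campbell--Hausdorff formula to define a group law on $\g$; without it one has the criterion in i). Those papers treat the Heisenberg groups, the Engel group, and the groups of dimension at most five, over $\mathbb Z_p$ and under the same restriction, by computing the unitary dual. Commuting translations are studied in \cite[Section 5.3]{BGPW14}, and Vladimirov Laplacians on graded groups in \cite{DV22}. For other diffusion operators on $p$-adic manifolds see \cite{Br26}, and for orbits of $p$-adic flows from the dynamical side see \cite{Te26}.

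\medskip
We turn to the spectrum. Under $(B_\rho)$ the orbits of $\Gamma_k$ are open, so their number $\nu_k$ is finite.

\begin{thm}\label{thm2}
Assume $(B_\rho)$. Let $\mathsf N(\lambda)$ be the number of eigenvalues of $\LL$ in $[0,\lambda]$, with multiplicity. Then
\begin{equation}\label{weyl}
\mathsf N(\lambda)\asymp\nu_k\qquad\text{for }q^{\alpha k}\le\lambda<q^{\alpha(k+1)},\quad k\ge0 .
\end{equation}
If $K$ has characteristic zero, there are $d'\in[d,\rho d]$ and an integer $b\ge0$, independent of $\alpha$, such that $\mathsf N(\lambda)\asymp\lambda^{d'/\alpha}(\log\lambda)^b$ for $\lambda\ge2$.
\end{thm}

Our last result says that $\LL$ controls each of its terms. Let $P_k$ be the operator of averaging over the orbits of $\Gamma_k$. Put
\begin{equation}\label{defLambda}
\Lambda=\sum_{k\ge0}a_k(1-P_k),\qquad
a_0=\frac{q^\alpha-1}{1-q^{-\alpha-1}},\quad a_k=(q^\alpha-1)q^{\alpha k}\quad(k\ge1).
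\end{equation}
This is a hierarchical Laplacian of the kind studied in \cite{BGPW14}. In general it does not commute with $\LL$. For $s>0$ and $1\le p\le\infty$, put
$$[f]_{s,p}=\sup_{k\ge0}q^{sk}\|f-P_kf\|_p .$$
For $p=\infty$ this is a H\"older seminorm of order $s$ relative to the balls $B_k(x)$.

\begin{thm}\label{thm3}
Assume $(B_\rho)$. The following equivalences hold uniformly in $f\in\DD$.

i) For $1\le p\le\infty$ and $s>0$ with $(\rho-1)s<\alpha$,
$$[\LL f]_{s,p}\asymp\sum_j[D_jf]_{s,p}\asymp[f]_{s+\alpha,p}.$$

ii) For $1<p<\infty$,
$$\|\LL f\|_p\asymp\sum_j\|D_jf\|_p\asymp\|\Lambda f\|_p .$$
Moreover, for such $p$, if $u\in\DD'$ and $\LL u\in L^p$, then $D_ju\in L^p$ for all $j$.
\end{thm}

\begin{exa}
On $M=\OO^2$ take $\varphi_1^t(x,y)=(x+t,y)$ and $\varphi_2^t(x,y)=(x,y+tx)$. The orbit $B_k(x,y)$ is a box with sides $q^{-k}$ and $q^{-k}\max(|x|,q^{-k})$. Hence $\nu_k=q^{2k}(1+k-k/q)$, and $\mathsf N(\lambda)\asymp\lambda^{2/\alpha}\log\lambda$.

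If $K$ has characteristic $2$, take $M=\OO$, $\varphi_1^t(x)=x+t^2$ and $\varphi_2^t(x)=x+\varpi t^2$. Then $X_1=X_2=0$, but $B_k(x)=x+\varpi^{2k}\OO$. So in positive characteristic our theorems apply to some flows which violate the bracket condition.
\end{exa}

Section \ref{sec2} constructs the nilpotent group and proves the bounded generation statement, proposition \ref{prop:gen}, on which the rest depends.

Section \ref{sec3} relates brackets to orbits. It also shows that the orbits are doubling, and measures how much a large step distorts a small orbit.

Section \ref{sec4} compares the Dirichlet forms of $\LL$ and $\Lambda$ one scale at a time (proposition \ref{prop:form}), and deduces a lower bound for $\LL$ in every $L^p$.

Theorems \ref{thm1} and \ref{thm2} and corollary \ref{cor1} are proved in section \ref{sec5}, and theorem \ref{thm3} in section \ref{sec6}. Two lemmas of a classical nature are left to the appendix.

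Throughout, $C,c>0$ denote constants which do not depend on scales, points or functions, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Lifting of the flows to a nilpotent group}\label{sec2}

We let isometries act on the right, $x\mapsto xg$, and put $(gf)(x)=f(xg)$.

Near any point, in a chart, $\varphi_j^t(x)-x$ is $t$ times a convergent power series. Rescale a small ball to $\OO^d$ and then restrict $t$. In this way $M$ becomes a finite disjoint union of charts $\OO^d$, and there is $k_0\ge0$ with the following property. For $|t|\le q^{-k_0}$, $\varphi_j^t$ preserves each chart, and is given there by power series in $(\varpi^{-k_0}t,x)$ whose coefficients lie in $\OO$ and tend to $0$.

Let $\mathcal T$ be the algebra of power series in $x$ with coefficients in $K$ tending to $0$. Its norm, the Gauss norm, is the largest absolute value of a coefficient. In each chart we can write
$$\psi(\varphi_j^t(x))=\psi(x)+\sum_{i\ge1}t^iX_{j,i}\psi(x),\qquad \psi\in\mathcal T,\quad |t|\le q^{-k_0},$$
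where $X_{j,i}$ is an operator on $\mathcal T$ of norm at most $q^{ik_0}$, and $X_{j,1}=X_j$. In characteristic zero the group law gives $X_{j,i}=X_j^i/i!$.

We encode products of flows by non-commutative series, in the manner of Chen \cite{Ch57}. Let $\A=\prod_{i\ge0}\A_i$ be the algebra of formal series over $K$ in non-commuting letters $Y_{j,i}$, where $1\le j\le m$, $i\ge1$, and $Y_{j,i}$ has degree $i$. Each $\A_i$ is finite dimensional. For $g\in\A$ we denote by $g_i$ its component of degree $i$, and by $|g_i|$ the largest absolute value of a coefficient of $g_i$. We write $g\equiv_ng'$ if $g_i=g_i'$ for all $i\le n$. For $\lambda\in K^\times$, the dilation $\delta_\lambda$ is the automorphism of $\A$ which multiplies $\A_i$ by $\lambda^i$. Put
$$e_j(t)=1+\sum_{i\ge1}t^iY_{j,i},\qquad\text{so that}\quad\delta_\lambda e_j(t)=e_j(\lambda t).$$
For $k\in\mathbb Z$, let $\FF_k$ be the group generated by the $e_j(t)$ with $|t|\le q^{-k}$, and let $\FF=\bigcup_k\FF_k$. By the ultrametric inequality,
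\begin{equation}\label{size}
|g_i|\le q^{-ik}\qquad\text{for all }g\in\FF_k .
\end{equation}

The substitution $Y_{j,i}\mapsto X_{j,i}$ defines a homomorphism $\pi$ from the algebra of series with $q^{ik_0}|g_i|\to0$ to the operators on $\mathcal T$, and $\|\pi(g)\|\le\sup_iq^{ik_0}|g_i|$. Let $k>k_0$, and let $g\in\FF_k$ be a word in the $e_j(t)^{\pm1}$. Then $\pi(g)$ is composition with the same word in the $\varphi_j^{\pm t}$. Applying $\pi(g)$ to the coordinates, we see that this isometry depends only on $g$. We denote it by $x\mapsto xg$. This gives a homomorphism $\FF_k\to\Gamma_k$ with dense image, and
\begin{equation}\label{lift}
\dist(xg,xg')\le C\sup_iq^{ik_0}|g_i-g_i'|,\qquad g,g'\in\FF_{k_0+1}.
\end{equation}
With \eqref{size} we obtain, for $n\ge0$ and $k>k_0$,
\begin{equation}\label{lift2}
g,g'\in\FF_k,\quad g\equiv_ng'\quad\Longrightarrow\quad\dist(xg,xg')\le C_nq^{-(n+1)k}.
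\end{equation}
For $n=0$ this says that the elements of $\Gamma_k$ move points by at most $Cq^{-k}$.

\begin{prop}\label{prop:gen}
Let $n\ge1$. There are integers $w,\kappa,C$ such that for all $k\in\mathbb Z$:

i) every $g\in\FF_k$ is $\equiv_n$ to a product of $w$ elements $e_j(t)^{\pm1}$ with $|t|\le q^{-k}$;

ii) if $g\in\FF$ and $|g_i|\le q^{-i(k+\kappa)}$ for $1\le i\le n$, then $g$ is $\equiv_n$ to an element of $\FF_k$;

iii) modulo $\equiv_n$, the index of $\FF_{k+1}$ in $\FF_k$ is at most $C$.
\end{prop}

\begin{proof}
Since $\FF_k=\delta_{\varpi^k}\FF_0$, we may take $k=0$. Let $\NN$ and $\NN_k$ be the quotients of $\FF$ and $\FF_k$ by $\equiv_n$. They are nilpotent groups, and carry the topology of $\A_0\oplus\dots\oplus\A_n$. The length of an element of $\NN_0$ is the least number of factors $e_j(t)^{\pm1}$, $t\in\OO$, needed to write it. Let $\NN^i$ be the subgroup of $\NN$ defined by $g_1=\dots=g_{i-1}=0$. We prove by descending induction on $i$ that
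\begin{itemize}
\item[(a)] the elements of $\NN^i\cap\NN_0$ have bounded length;
\item[(b)] $\NN_0$ contains a neighborhood of $1$ in $\NN^i$.
\end{itemize}
For $i=n+1$ the group is trivial. Let $1\le i\le n$. The map $g\mapsto g_i$ is a homomorphism from $\NN^i$ to $(\A_i,+)$ with kernel $\NN^{i+1}$. Let $V$ be the image of $\NN^i\cap\NN_0$.

Write $i=i'i''$, where $i''$ is the largest power of the characteristic of $K$ dividing $i$, and $i''=1$ in characteristic zero. The $i''$-th powers form a closed subfield $K'$ of finite index in $K$. Let $\OO'$ be its ring of integers. The map $\lambda\mapsto\lambda^{i''}$ is a homeomorphism of $\OO$ onto $\OO'$, and $i'\neq0$ in $K'$. By the inverse function theorem,
\begin{equation}\label{open}
\lambda\mapsto\lambda^i-1\ \text{ maps neighborhoods of $1$ in $\OO$ onto neighborhoods of $0$ in $\OO'$.}
\end{equation}

The $\OO'$-module $W$ spanned by $V$ is bounded, hence free of finite rank. By Nakayama's lemma it has a basis $v_1,\dots,v_e$ made of elements of $V$. Choose $h_a\in\NN^i\cap\NN_0$ with image $v_a$, and put
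$$\Phi(\lambda)=\prod_{a=1}^e(\delta_{\lambda_a}h_a)\,h_a^{-1},\qquad\lambda\in(\OO^\times)^e .$$
The elements $\Phi(\lambda)$ lie in $\NN^i\cap\NN_0$, have bounded length, and tend to $1$ when $\lambda\to(1,\dots,1)$. Moreover
$$\Phi(\lambda)_i=\sum_a(\lambda_a^i-1)v_a .$$

By \eqref{open}, the set of the $\Phi(\lambda)_i$ contains a subgroup $W'\subset V$ of finite index in $W$. Choose finitely many elements $h\in\NN^i\cap\NN_0$ representing $V/W'$. Every $g\in\NN^i\cap\NN_0$ can be written $h\Phi(\lambda)g'$ with $g'\in\NN^{i+1}\cap\NN_0$. This proves (a).

Every $g\in\NN^i$ is mapped into $\NN_0$ by some dilation $\delta_{\varpi^k}$, so $g_i\in\varpi^{-ik}V\subset\sum_aK'v_a$. If $g$ is close to $1$, it follows from \eqref{open} that $g_i=\Phi(\lambda)_i$ with $\lambda$ close to $(1,\dots,1)$. Then $\Phi(\lambda)^{-1}g$ lies in $\NN^{i+1}$ and is close to $1$, so it belongs to $\NN_0$. This proves (b).

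For $i=1$, (a) and (b) are i) and ii). By (a), $\NN_0$ is compact. By (b), $\NN_1=\delta_\varpi\NN_0$ is open in $\NN$. This gives iii).
\end{proof}

\section{Geometry of the orbits}\label{sec3}

We begin with part i) of theorem \ref{thm1}.

\begin{prop}\label{prop:chow}
$(H_r)$ implies $(B_r)$. In characteristic zero, $(B_\rho)$ implies $(H_{\lfloor\rho\rfloor})$.
\end{prop}

\begin{proof}
We use iterated commutators of flows, as in the real case \cite{NSW85,LM15}. For $I=(j_1,\dots,j_n)$, let $X_I=[X_{j_1},[\dots,X_{j_n}]]$, and let $Y_I$ be the same bracket of the letters $Y_{j,1}$. Let $e_I(t_1,\dots,t_n)$ be the corresponding iterated group commutator of $e_{j_1}(t_1),\dots,e_{j_n}(t_n)$. Its component of degree $i$ is a homogeneous polynomial of degree $i$ in $t$ with integer coefficients. For $i\ge1$ it is divisible by $t_1\cdots t_n$, because $e_I=1$ when some $t_a$ vanishes. The identity $aba^{-1}b^{-1}-1=(ab-ba)a^{-1}b^{-1}$ shows by induction that the component of degree $n$ is $t_1\cdots t_nY_I$.

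Let $h=\varpi^k$ with $k>k_0$, let $n\le r$ and $u\in\OO$. Applying $\pi$ to the coordinates gives
\begin{equation}\label{comm}
x\,e_I(h^{r-n+1}u,h,\dots,h)=x+h^ru\big(X_I(x)+\varepsilon_I(u,x)\big),
\end{equation}
where $\varepsilon_I$ is a power series of Gauss norm at most $C|h|$.

Assume $(H_r)$. For each $x$ choose $I_1,\dots,I_d$ of length at most $r$ such that the matrix $J$ with columns $X_{I_a}(x)$ is invertible. By compactness we can arrange $\|J^{-1}\|\le C$. Composing the $d$ maps \eqref{comm}, we find that $B_k(x)$ contains the points
$$x+h^rJ\big(u+\varepsilon(u)\big),\qquad u\in\OO^d,$$
where $\varepsilon$ has Gauss norm at most $C|h|$. For $k$ larger than a constant, $\varepsilon$ is a contraction of $\OO^d$, so $u\mapsto u+\varepsilon(u)$ maps $\OO^d$ onto itself. Hence $B_k(x)$ contains the ball of radius $cq^{-rk}$ about $x$. The remaining $k$ follow, since $B_k(x)$ decreases with $k$.

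Now let $K$ have characteristic zero and $r=\lfloor\rho\rfloor$. Suppose that the brackets of length at most $r$ do not span the tangent space at $x_0$. Lemma \ref{lemA1} gives a polynomial $\psi$ with $d\psi(x_0)\ne0$, such that $\pi(g_i)\psi(x_0)=0$ for all $g$ and $0\le i\le r$. By \eqref{size}, $|\psi|\le Cq^{-(r+1)k}$ on $B_k(x_0)$ for $k>k_0$. On the other hand, the maximum of $|\psi|$ on the ball of radius $c_0q^{-\rho k}$ about $x_0$ is at least $cq^{-\rho k}$ for large $k$. Since $r+1>\rho$, condition $(B_\rho)$ fails.
\end{proof}

For the rest of this section and in section \ref{sec4}, we assume $(B_\rho)$ and fix an integer $N\ge2\rho$. Let
$$S_k=\{g\in\Gamma_0:\ xg\in B_k(x)\text{ for all }x\in M\}.$$
The $S_k$ form a decreasing sequence of closed subgroups. The group $S_k$ contains $\Gamma_k$ and has the same orbits. It also contains every $g\in\Gamma_0$ which moves points by at most $c_0q^{-\rho k}$. By \eqref{lift2} there is $k_1>k_0$ such that
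\begin{equation}\label{tail}
k\ge k_1,\quad g,g'\in\FF_k,\quad g\equiv_Ng'\quad\Longrightarrow\quad\dist(xg,xg')\le c_0q^{-Nk}.
\end{equation}
Let $\Gamma_k^1=\Gamma_k$, and let $\Gamma_k^{i+1}$ be the closure of $[\Gamma_k,\Gamma_k^i]$. Part ii) of the next lemma corresponds to the doubling theorem of \cite{NSW85}.

\begin{lem}\label{lem:geom}
There are integers $C_0\ge2$ and $C_1\ge0$ with the following properties.

i) $\Gamma_k^{N+1}\subset S_{2k}$ for $k\ge k_1$.

ii) $\mu(B_k(x))\le C_0\,\mu(B_{k+1}(x))$ for all $x$ and all $k\ge0$.

iii) Let $0\le l\le k$, $g\in\Gamma_l$ and $z\in\Gamma_k$. Then $g^{-1}zg\in S_{\tau(k,l)}$, where
$$\tau(k,l)=\max\Big(l,\ l+\Big\lfloor\frac{k-l}\rho\Big\rfloor-C_1\Big)\le k .$$
\end{lem}

\begin{proof}
Let $k\ge k_1$. By \eqref{tail}, an element $g\equiv_N1$ of $\FF_k$ acts as an element of $S_{2k}$. Commutators of length $N+1$ are $\equiv_N1$, so i) follows by density.

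The elements of $\FF_k$ which act as elements of $S_{k+1}$ form a subgroup. It contains $\FF_{k+1}$ and all $g\equiv_N1$ in $\FF_k$. By proposition \ref{prop:gen} iii) and density, $\Gamma_k\cap S_{k+1}$ has bounded index in $\Gamma_k$. So $B_k(x)$ is covered by a bounded number of sets $B_{k+1}(x)g$, each of measure $\mu(B_{k+1}(x))$. This proves ii) for $k\ge k_1$. For $k<k_1$ only finitely many orbits are involved, and they have positive measure.

For iii), put $y=g^{-1}zg$ and $\tau=\tau(k,l)$. If $\tau=l$ there is nothing to prove. Otherwise
\begin{equation}\label{tau}
k+(i-1)l\ge i(\tau+C_1)\qquad\text{for all real }i\in[1,\rho].
\end{equation}
Let $r=\lfloor\rho\rfloor$, and suppose first that $l>k_0$. By density we may take $g\in\FF_l$ and $z\in\FF_k$. From $y-1=g^{-1}(z-1)g$ and \eqref{size} we get $|y_i|\le q^{-k-(i-1)l}$ for $i\ge1$. Apply proposition \ref{prop:gen} ii) with $n=r$. If $C_1\ge\kappa$, then by \eqref{tau} there is $y'\in\FF_\tau$ with $y\equiv_ry'$. Now \eqref{lift} gives
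$$\dist(xy,xy')\le C\max\big(q^{-k-rl},\,q^{-(r+1)\tau}\big),$$
with $C$ independent of $C_1$. One has $k+rl\ge\rho(\tau+C_1)$ by \eqref{tau}, and $r+1>\rho$. So there is $l_0>k_0$, independent of $C_1$, such that the right side is at most $c_0q^{-\rho\tau}$ when $l\ge l_0$ and $C_1$ is large. Then $xy\in B_\tau(xy')=B_\tau(x)$.

If $l<l_0$, we use that $g$ is an isometry, so that $y$ moves points by at most $Cq^{-k}$. By \eqref{tau}, $k\ge\rho(\tau+C_1)-(\rho-1)l_0$. Hence $y\in S_\tau$ if $C_1$ is large.
\end{proof}

\section{Dirichlet form}\label{sec4}

For a closed subgroup $H$ of $\Gamma_0$, put $P_H=\int_Hg\,dg$, with $dg$ the Haar probability. This is the orthogonal projection onto the $H$-invariant functions. It preserves each $\HH_n$ and contracts each $L^p$. Since $f-gf=(1-g)(f-P_Hf)$ for $g\in H$,
\begin{equation}\label{osc}
\|f-P_Hf\|_p\le\sup_{g\in H}\|f-gf\|_p\le2\|f-P_Hf\|_p .
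\end{equation}
One has $P_{\Gamma_k}=P_{S_k}=P_k$. Let $E_{j,k}$ be the projection associated with $\{\varphi_j^t:|t|\le q^{-k}\}$. On $\OO\setminus\{0\}$,
$$|t|^{-1-\alpha}=1+(1-q^{-1-\alpha})\sum_{k\ge1}q^{k(1+\alpha)}\mathbf 1_{|t|\le q^{-k}} .$$
With the coefficients $a_k\asymp q^{\alpha k}$ of \eqref{defLambda}, formula \eqref{defL} becomes
\begin{equation}\label{scales}
D_j=\sum_{k\ge0}a_k(1-E_{j,k}),\qquad\LL=\sum_{k\ge0}a_kA_k,\qquad A_k=\sum_{j=1}^m(1-E_{j,k}).
\end{equation}
These formulas do not use $(B_\rho)$. The sums are finite on each $f\in\DD$, since $f$ is $\Gamma_k$-invariant for large $k$. Note that $0\le A_{k+1}\le A_k$.

The next proposition is the central estimate. It has the role which \cite[Proposition 4.1]{LM15} has for random walks along real flows.

\begin{prop}\label{prop:form}
There is $c>0$ such that $c(1-P_k)\le A_k\le m(1-P_k)$ for all $k\ge0$. Consequently $c\Lambda\le\LL\le m\Lambda$ on $\DD$.
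\end{prop}

\begin{proof}
The upper bound follows from $E_{j,k}\ge P_k$. Since all the operators preserve the spaces $\HH_n$, it suffices to prove the lower bound for $f\in\HH_n$, uniformly in $n$.

Suppose first that $k\ge k_1$ and $n\le Nk$. By \eqref{tail}, two elements of $\FF_k$ which are $\equiv_N$ act in the same way on $f$. By \eqref{osc}, $\|f-\varphi_j^tf\|_2\le2\langle A_kf,f\rangle^{1/2}$ for $|t|\le q^{-k}$. Proposition \ref{prop:gen} i) and the triangle inequality then give
$$\|f-gf\|_2\le2w\langle A_kf,f\rangle^{1/2}$$
for all $g\in\FF_k$, hence for all $g\in\Gamma_k$. Therefore $\|f-P_kf\|_2^2\le4w^2\langle A_kf,f\rangle$.

Choose $k_2\ge k_1$ such that $q^{-N(k'-1)}\le c_0q^{-\rho k'}$ for all $k'\ge k_2$. Suppose next that $n>N\max(k,k_2)$, and put $k'=\lceil n/N\rceil$. Then $k'>\max(k,k_2)$ and $n-1\ge N(k'-1)$. By $(B_\rho)$, every orbit of $\Gamma_{k'}$ is a union of balls of radius $q^{-(n-1)}$. As $f$ has mean zero on these balls, $P_{k'}f=0$. The first case, at scale $k'$, gives
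$$\|f\|_2^2\le4w^2\langle A_{k'}f,f\rangle\le4w^2\langle A_kf,f\rangle .$$

There remain the finitely many pairs with $k<k_2$ and $n\le Nk_2$. For these, $A_k$ and $1-P_k$ are nonnegative operators with the same kernel on the finite dimensional space $\HH_n$, so they are comparable.
\end{proof}

We now pass from $L^2$ to $L^p$. For an operator $T$ on $\DD$, we write $\|T\|_p$ for its norm relative to the $L^p$ norm.

\begin{prop}\label{prop:coerc}
There is $C$ such that for all $k\ge0$, $1\le p\le\infty$ and $v\in\DD$,
$$P_kv=0\quad\Longrightarrow\quad\|v\|_p\le Cq^{-\alpha k}\|\LL v\|_p .$$
\end{prop}

\begin{proof}
Let $0\le l\le k$. Put $\LL_l=\sum_{i\ge l}a_iA_i$, so that $\|\LL-\LL_l\|_p\le Cq^{\alpha l}$. Put $\widetilde\LL=q^{-\alpha l}\LL_l$ and $U_t=e^{-t\widetilde\LL}$. On the range of each $Q_n$, the operator $\widetilde\LL$ is a nonnegative multiple of $1-E$, where $E$ is an average of elements of $\Gamma_l$. So $U_t$ is also such an average there. In particular it contracts $L^1$, and acts separately on each orbit $B$ of $\Gamma_l$, preserving the mean on $B$.

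We apply Nash's argument \cite{Na58} on $B$, with norms taken for the probability $\mu/\mu(B)$. Let $f\in\DD$ be supported in $B$, with mean zero. Proposition \ref{prop:form} gives $\|f\|_2^2\le C\langle\widetilde\LL f,f\rangle$. Together with lemma \ref{lem:geom} ii), it also gives, for every $n\ge0$,
$$\|f\|_2^2=\|f-P_{l+n}f\|_2^2+\|P_{l+n}f\|_2^2\le Cq^{-\alpha n}\langle\widetilde\LL f,f\rangle+C_0^n\|f\|_1^2 .$$
If $\|f\|_2^2\le2\|f\|_1^2$ we use the first inequality. Otherwise we use the second, with the largest $n$ such that $2C_0^n\|f\|_1^2\le\|f\|_2^2$. In both cases
$$\|f\|_2^{2+\theta}\le C\langle\widetilde\LL f,f\rangle\|f\|_1^\theta,\qquad\theta=2\alpha\log q/\log C_0 .$$
Hence $y(t)=\|U_tf\|_2^2$ satisfies $y'\le-c\,y^{1+\theta/2}\|f\|_1^{-\theta}$, and so
\begin{equation}\label{nash}
\|U_tf\|_2\le Ct^{-1/\theta}\|f\|_1 .
\end{equation}

Let $H$ be the smallest closed normal subgroup of $\Gamma_l$ containing $\Gamma_k$, and $\Pi=1-P_H$. Then $\Pi$ commutes with $\widetilde\LL$, and $\Pi v=v$. By lemma \ref{lem:geom} iii), $H\subset S_\tau$ with $\tau=\tau(k,l)$, so $P_\tau\Pi=0$. Proposition \ref{prop:form} shows that $\widetilde\LL\ge c\omega$ on the range of $\Pi$, where $\omega=q^{\alpha(\tau-l)}\ge1$.

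If $f\in\DD$ is supported in $B$, then $\Pi f$ is supported in $B$ and has mean zero. By \eqref{nash},
$$\|U_t\Pi f\|_1\le\|U_t\Pi f\|_2\le e^{-c\omega t/2}\|U_{t/2}\Pi f\|_2\le Ct^{-1/\theta}e^{-c\omega t/2}\|f\|_1 .$$
Summing over the orbits $B$, we obtain on $M$, for $p=1$,
$$\|U_t\Pi\|_p\le\min\big(2,\,Ct^{-1/\theta}e^{-c\omega t/2}\big).$$
The operator $U_t\Pi$ is symmetric, so this holds for $p=\infty$, and for all $p$ by interpolation. The integral $\varepsilon(\omega)$ of the right side over $t>0$ is finite, and tends to $0$ as $\omega\to\infty$. Since $v=\int_0^\infty U_t\Pi\widetilde\LL v\,dt$,
$$\|v\|_p\le\varepsilon(\omega)q^{-\alpha l}\|\LL_lv\|_p\le\varepsilon(\omega)\big(q^{-\alpha l}\|\LL v\|_p+C\|v\|_p\big).$$
The number $\omega$ depends only on $k-l$, and tends to infinity with it. Choose $n_1$ such that $C\varepsilon(\omega)\le1/2$ when $k-l=n_1$. For $k\ge n_1$ we conclude by taking $l=k-n_1$. For $k<n_1$ we take $l=0$ in the first inequality, since $\LL_0=\LL$.
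\end{proof}

\section{Proof of theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\subsection{Proof of theorem \ref{thm1}}

Part i) is proposition \ref{prop:chow}. Assume $(B_\rho)$. For large $n$, let $k$ be the largest integer with $q^{-(n-1)}\le c_0q^{-\rho k}$. Then $k\ge n/\rho-C$, and $P_k$ vanishes on $\HH_n$. By proposition \ref{prop:form},
\begin{equation}\label{lower}
\LL\ge a_kA_k\ge c\,q^{\alpha n/\rho}\qquad\text{on }\HH_n,\text{ for all large }n.
\end{equation}
Since $\LL$ acts separately on the components of a distribution, this proves \eqref{subell} and the two regularity statements of iii). On each $\HH_n$, the kernel of $\LL$ consists of the $\Gamma_0$-invariant functions, by \eqref{scales}. Finally $\LL\ge c(1-P_0)$ by proposition \ref{prop:form}. This proves iii).

Conversely, assume \eqref{subell}. Applying it to eigenvectors gives $\LL+1\ge cq^{\alpha n/\rho}$ on $\HH_n$. If $f\in\HH_n$ is $\Gamma_k$-invariant, \eqref{scales} gives $\langle\LL f,f\rangle\le Cq^{\alpha k}\|f\|_2^2$. So $f=0$ unless $n\le\rho k+C$. The components of a $\Gamma_k$-invariant function are $\Gamma_k$-invariant. Hence every continuous $\Gamma_k$-invariant function is constant on the balls of radius $q^{-\rho k-C}$. Applied to the distance to the closed set $B_k(x)$, this is $(B_\rho)$. \qed

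\subsection{Proof of corollary \ref{cor1}}

A suitable bi-invariant distance exists: starting from any $\dist$ as in the introduction, take $\sup_{g,h\in G}\dist(gxh,gyh)$. It is an ultrametric, and is equivalent to $\dist$ because the product is analytic and $G$ is compact.

The fields $X_j$ are left invariant, so the hypothesis of i) is $(H_r)$ for some $r$. The orbits of $\Gamma_0$ are the left cosets of the closed subgroup $G'$ generated by the $\gamma_j(\OO)$. Thus i) follows from theorem \ref{thm1}.

For ii), let $\g^i$ be the lower central series of $\g$. The brackets $X_I$ of length $i$ span $\g^i/\g^{i+1}$ over $\OO$. So the $X_j$ generate $\g$, and i) applies. If the class is smaller than the residue characteristic, the Campbell--Hausdorff formula on $\g$ has coefficients in $\OO$. The group law on $\g^i$ is then addition modulo $\g^{i+1}$. For $t\in\OO$, the iterated commutator of $\exp(tX_{j_1}),\exp X_{j_2},\dots,\exp X_{j_i}$ has logarithm $tX_I$ modulo $\g^{i+1}$. By descending induction on $i$, $G'$ contains $\exp\g^i$. Hence $G'=G$. \qed

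\subsection{Proof of theorem \ref{thm2}}

Put $\Delta_k=P_{k+1}-P_k$ for $k\ge0$. These are mutually orthogonal projections with sum $1-P_0$, and
\begin{equation}\label{diag}
\Lambda=\sum_{k\ge0}\lambda_k\Delta_k,\qquad\lambda_k=a_0+\dots+a_k\asymp q^{\alpha k}.
\end{equation}
The number of eigenvalues of $\Lambda$ in $[0,\lambda_k)$ is the rank of $P_k$, which is $\nu_k$. By lemma \ref{lem:geom} ii),
\begin{equation}\label{nu}
\nu_k\le\nu_{k+1}\le C_0\nu_k .
\end{equation}
So \eqref{weyl} follows from proposition \ref{prop:form} and the min-max principle on each $\HH_n$.

In characteristic zero we use the following theorem of Cluckers \cite[Appendix]{HMR18}. Let $(\sim_k)$ be a family of equivalence relations, definable uniformly in the integer $k\ge0$ in the subanalytic language of $\mathbb Q_p$, that is, the language of valued fields enlarged by the restricted power series. If $\sim_k$ has a finite number $\nu_k$ of classes for each $k$, then $\sum_k\nu_kT^k$ is a rational function.

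Let $k$ be large. By proposition \ref{prop:gen} i), \eqref{lift2} and $(B_\rho)$, one has $y\in B_k(x)$ if and only if $x$ and $y$ lie in the same chart and
$$\big\|y-\varphi_{j_w}^{t_w}\circ\dots\circ\varphi_{j_1}^{t_1}(x)\big\|\le q^{-Nk}$$
for some indices $j_a$ and some $|t_a|\le q^{-k}$. After restriction of scalars from $K$ to $\mathbb Q_p$, this condition is definable uniformly in $k$, because $w$ does not depend on $k$. Finitely many $k$ do not affect rationality, so $\sum\nu_kT^k$ is rational.

Consequently $\nu_k=\beta^kk^b(\phi(k)+o(1))$, where $\beta>0$, $b\ge0$ is an integer, and $\phi$ is a nonzero linear combination of $e$ sequences $\zeta^k$, with distinct $\zeta$ of modulus one. Since the Vandermonde matrix is invertible, $\max_{0\le i<e}|\phi(k+i)|\ge c$ for all $k$. With \eqref{nu} this gives $\nu_k\asymp\beta^kk^b$. The orbits lie between balls of radii $c_0q^{-\rho k}$ and $Cq^{-k}$, so $\beta=q^{d'}$ with $d\le d'\le\rho d$. \qed

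\section{Maximal estimates}\label{sec6}

We prove theorem \ref{thm3} in three steps. Let $s>0$ with $(\rho-1)s<\alpha$, and put
$$\sigma=s+\alpha,\qquad\eta=\sigma/\rho-s>0 .$$
For $l<k$, the definition of $\tau(k,l)$ gives
\begin{equation}\label{far}
q^{sk+\alpha l}\,\|f-P_{\tau(k,l)}f\|_p\le Cq^{-\eta(k-l)}[f]_{\sigma,p}.
\end{equation}

\medskip\noindent
{\bf Step 1: The bound $[D_jf]_{s,p}\le C[f]_{\sigma,p}$.}

\medskip
We have $(1-P_k)D_jf=\sum_la_l(1-P_k)(1-E_{j,l})f$. For $l\ge k$, \eqref{osc} bounds the norm of the term of index $l$ by $Cq^{-sl}[f]_{\sigma,p}$.

For $l<k$, the function $(1-P_k)(1-E_{j,l})f$ is an average of functions $(1-z)(1-g)f$, with $z\in\Gamma_k$ and $g\in\Gamma_l$. By lemma \ref{lem:geom} iii) and \eqref{osc},
$$\|(1-z)gf\|_p=\|(1-g^{-1}zg)f\|_p\le2\|f-P_{\tau(k,l)}f\|_p,$$
and this also holds with $g=1$. By \eqref{far}, the term of index $l$ has norm at most $Cq^{-sk-\eta(k-l)}[f]_{\sigma,p}$. Summing over $l$ gives the bound.

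\medskip\noindent
{\bf Step 2: The bound $[f]_{\sigma,p}\le C[\LL f]_{s,p}$.}

\medskip
We work upwards along the lower central series. An induction on the step is also used by G{\l}owacki \cite{Gl86} for stable generators on real homogeneous groups. Let $P_k^i$ be the projection associated with $\Gamma_k^i$, and
$$b_i=\sup_{k\ge0}q^{\sigma k}\|f-P_k^if\|_p .$$
These numbers are finite since $f\in\DD$, and $b_1=[f]_{\sigma,p}$. We claim that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{align}
b_i&\le C_\varepsilon\big([\LL f]_{s,p}+b_{i+1}\big)+\varepsilon b_1\qquad(1\le i\le N),\label{rec1}\\
b_{N+1}&\le C_\varepsilon[\LL f]_{s,p}+\varepsilon b_1 .\label{rec2}
\end{align}

The function $v=f-P_k^if$ satisfies $P_kv=0$. As $\Gamma_k^i$ is normal in $\Gamma_k$, the projection $P_k^i$ commutes with $E_{j,l}$ for $l\ge k$. Hence
$$\LL v=(1-P_k^i)\LL f+\sum_{l<k}a_l\sum_j[E_{j,l},P_k^i]f .$$
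By \eqref{osc}, the first term has norm at most $2q^{-sk}[\LL f]_{s,p}$. The function $[E_{j,l},P_k^i]f$ is an average of functions $(gz-zg)f$, with $g\in\Gamma_l$ and $z\in\Gamma_k^i$. One has
$$\|(gz-zg)f\|_p=\|f-yf\|_p,\qquad y=(g^{-1}z^{-1}g)z .$$
The element $y$ belongs to $\Gamma_l^{i+1}$. It also belongs to $S_{\tau(k,l)}$, by lemma \ref{lem:geom} iii). So
$$\|[E_{j,l},P_k^i]f\|_p\le2\min\big(\|f-P_l^{i+1}f\|_p,\ \|f-P_{\tau(k,l)}f\|_p\big).$$
Apply proposition \ref{prop:coerc} to $v$, and use \eqref{far} with $n=k-l$. We get
$$b_i\le C[\LL f]_{s,p}+C\sum_{n\ge1}\min\big(q^{sn}b_{i+1},\ q^{-\eta n}b_1\big).$$
Using the second entry of the minimum for large $n$, and the first for the other $n$, gives \eqref{rec1}.

For \eqref{rec2}, choose $k'\ge k_1$ with $2q^{-\sigma k'}\le\varepsilon$. If $k\ge k'$, lemma \ref{lem:geom} i) gives
$$q^{\sigma k}\|f-P_k^{N+1}f\|_p\le2q^{\sigma k}\|f-P_{2k}f\|_p\le\varepsilon b_1 .$$
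If $k<k'$, proposition \ref{prop:coerc} and the identities $\LL P_0=P_0\LL=0$ give
$$\|f-P_k^{N+1}f\|_p\le2\|f-P_0f\|_p\le C\|\LL f\|_p\le C[\LL f]_{s,p}.$$
This proves the claim.

Suppose that $b_1\le C([\LL f]_{s,p}+b_i)$, which is trivial for $i=1$. Taking $\varepsilon=1/(2C)$ in \eqref{rec1} gives the same inequality for $i+1$, with a new constant. When $i=N+1$, \eqref{rec2} gives in the same way $b_1\le C[\LL f]_{s,p}$. Together with step 1, this proves part i) of the theorem.

\medskip\noindent
{\bf Step 3: The $L^p$ estimates.}

\medskip
Fix one value of $s$ as above. Let $\LL^{-1}$ and $\Lambda^{-1}$ be the operators on $\DD$ which invert $\LL$ and $\Lambda$ on the kernel of $P_0$ and vanish on its range. For every $t>0$ one has
$$[\Delta_lf]_{t,p}\le2q^{tl}\|f\|_p,\qquad\|\Delta_nf\|_p\le2q^{-tn}[f]_{t,p}.$$
So part i) gives, for $1\le p\le\infty$ and $n\ge l$,
\begin{equation}\label{blocks}
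\begin{aligned}
\|\Delta_n\LL^{-1}\Delta_l\|_p&\le Cq^{-\alpha\max(n,l)-s|n-l|},\\
\|\Delta_nD_j\Delta_l\|_p&\le Cq^{\alpha\min(n,l)-s|n-l|}.
\end{aligned}
\end{equation}
Taking adjoints, we see that \eqref{blocks} holds for all $n,l$.

Let $T$ be one of $\Lambda\LL^{-1}$, $\LL^{-1}\Lambda$, $D_j\Lambda^{-1}$, $\Lambda^{-1}D_j$. We check the hypotheses of lemma \ref{lemA2}. Clearly $P_0T=TP_0=0$, and \eqref{cz1} follows from \eqref{blocks} and \eqref{diag}.

Let $\chi$ be multiplication by the indicator function of an orbit of $\Gamma_k$. It commutes with $E_{j,l}$ and $\Delta_l$ for $l\ge k$. Hence $[D_j,\chi]$ and $[\LL,\chi]$ have norm at most $Cq^{\alpha k}$ on $L^1$. This gives \eqref{cz2} for $D_j\Lambda^{-1}$ and $\Lambda^{-1}D_j$. For $n,l\ge k$ we also have
$$[\Delta_n\LL^{-1}\Delta_l,\chi]=-\Delta_n\LL^{-1}[\LL,\chi]\LL^{-1}\Delta_l .$$
Summing \eqref{blocks} over one index gives $\|\Delta_n\LL^{-1}\|_1+\|\LL^{-1}\Delta_n\|_1\le Cq^{-\alpha n}$. So this commutator has norm at most $Cq^{\alpha(k-n-l)}$. Multiplying by $\lambda_n$ or $\lambda_l$, we obtain \eqref{cz2} for the other two operators.

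By lemma \ref{lemA2}, the four operators are bounded on $L^p$ for $1<p\le2$. They are adjoint in pairs, so they are bounded for $1<p<\infty$. Therefore
$$\|\Lambda f\|_p\le C\|\LL f\|_p\le C\sum_j\|D_jf\|_p\le C\|\Lambda f\|_p .$$
Finally let $u\in\DD'$ with $\LL u\in L^p$. Apply this to $f=Q_nu$. Since $Q_n$ commutes with $\LL$ and $D_j$, the martingale $Q_nD_ju$ is bounded in $L^p$. Hence $D_ju\in L^p$. \qed

\section{Appendix}

The first lemma is the construction of one privileged coordinate, for which we follow the algebraic argument of Bella\"iche \cite{Be96}.

\begin{lem}\label{lemA1}
Let $K$ have characteristic zero, and let $X_1,\dots,X_m$ be analytic vector fields near $x_0\in K^d$. Suppose that their brackets of length at most $r$ do not span $K^d$ at $x_0$. Then there is a polynomial $\psi$ with $\psi(x_0)=0$, $d\psi(x_0)\ne0$, and $X_{j_1}\cdots X_{j_n}\psi(x_0)=0$ for all $n\le r$ and all indices $j_1,\dots,j_n$.
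\end{lem}

\begin{proof}
For $a\ge1$, let $\mathfrak l_a$ be the $K$-span of the brackets of length at most $a$. Then $[\mathfrak l_a,\mathfrak l_b]\subset\mathfrak l_{a+b}$. Choose $Z_1,\dots,Z_e\in\mathfrak l_r$, with $e<d$, such that for each $a\le r$ an initial segment of this list lies in $\mathfrak l_a$ and gives a basis of $\mathfrak l_a(x_0)$. Add constant fields $Z_{e+1},\dots,Z_d$ to get a basis of $K^d$ at $x_0$.

The linear forms $\psi\mapsto Z_1^{\beta_1}\cdots Z_d^{\beta_d}\psi(x_0)$, $|\beta|\le r$, are independent on the polynomials of degree at most $r$. Indeed, their terms of highest order are the monomials in a basis of directional derivatives, and the characteristic is zero. Choose $\psi$ such that $Z_d\psi(x_0)=1$ and all the other forms vanish.

We show by induction on $n$ that $W_1\cdots W_n\psi(x_0)=0$ whenever $W_i\in\mathfrak l_{a_i}$ and $\sum a_i\le r$. This holds for $n=0$. Exchanging two adjacent factors changes the expression by one of the same kind with $n-1$ factors. So the expression does not depend on the order of the $W_i$. By linearity we may assume that each $W_i$ either vanishes at $x_0$ or is one of $Z_1,\dots,Z_e$. If a factor vanishes at $x_0$, we put it first and get $0$. Otherwise we order the factors, and get $0$ by the choice of $\psi$.
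\end{proof}

The second lemma is a form of the Calder\'on--Zygmund theorem for the partitions of $M$ into orbits.

\begin{lem}\label{lemA2}
Assume $(B_\rho)$, and let $s>0$. Let $T$ be an operator on $\DD$ with $P_0T=TP_0=0$ and
\begin{equation}\label{cz1}
\|\Delta_nT\Delta_l\|_p\le Cq^{-s|n-l|},\qquad n,l\ge0,\quad p=1,2 .
\end{equation}
Suppose that for every $k$, and for the indicator function $\chi$ of every orbit of $\Gamma_k$,
\begin{equation}\label{cz2}
\|[\Delta_nT\Delta_l,\chi]\|_1\le Cq^{-\alpha(\min(n,l)-k)},\qquad n,l\ge k .
\end{equation}
Then $T$ is bounded on $L^p$ for $1<p\le2$.
\end{lem}

\begin{proof}
By \eqref{cz1} and Schur's test, $T$ is bounded on $L^2$.

Let $h\in\DD$ have mean zero and be supported in an orbit of $\Gamma_k$, with indicator function $\chi$. Then $\Delta_lh=0$ for $l<k$, so
$$(1-\chi)Th=\sum_{l\ge k}\sum_{n\ge0}(1-\chi)\Delta_nT\Delta_l\,\chi h .$$
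By \eqref{cz1}, the terms with $n<k$ have total $L^1$ norm at most $C\|h\|_1$. For $n\ge k$ we use $(1-\chi)\Delta_nT\Delta_l\chi=(1-\chi)[\Delta_nT\Delta_l,\chi]$. The geometric mean of \eqref{cz1} and \eqref{cz2} bounds the norm of this operator by
$$Cq^{-s|n-l|/2-\alpha(\min(n,l)-k)/2},$$
which is summable over $n,l\ge k$. Hence
\begin{equation}\label{horm}
\|(1-\chi)Th\|_1\le C\|h\|_1 .
\end{equation}

Now let $f\in\DD$ and $t>0$. We show that $\mu(|Tf|>t)\le C\|f\|_1/t$. This is trivial if $t\le\|P_0|f|\|_\infty$, since $\|P_0|f|\|_\infty\le C\|f\|_1$. Otherwise consider the maximal orbits on which the mean of $|f|$ exceeds $t$. They are disjoint and finite in number, and their union $\Omega$ has measure at most $\|f\|_1/t$. By lemma \ref{lem:geom} ii), the mean of $|f|$ on each of them is at most $C_0t$.

Let $f_0$ be equal to $f$ outside $\Omega$, and to the mean of $f$ on each of these orbits. Then $\|f_0\|_2^2\le C_0t\|f\|_1$, so the $L^2$ bound gives $\mu(|Tf_0|>t/2)\le C\|f\|_1/t$. By \eqref{horm}, the $L^1$ norm of $T(f-f_0)$ outside $\Omega$ is at most $C\|f\|_1$. The weak type bound follows, and the Marcinkiewicz interpolation theorem gives the lemma.
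\end{proof}

\end{document}
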